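\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\def\dC{{\mathbb C}} \def\dR{{\mathbb R}}
\def\cB{{\mathcal B}} \def\cH{{\mathcal H}} \def\cM{{\mathcal M}}
\def\wt{\widetilde}
\DeclareMathOperator{\IM}{Im} \DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\rank}{rank} \DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Ordering theorem for vector valued de Branges spaces]
{Ordering theorem for de Branges spaces of vector valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By de Branges' ordering theorem, scalar de Branges spaces embedded in one space
$L^2(\mu)$ form a chain. We find the form which this theorem takes for $\dC^d$-valued
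functions. The intersection of finitely many such spaces is the intersection of at most
$2d$ of them, and of at most $2d-1$ if the spaces are symmetric or of minimal exponential
type. For $d=1$ this is de Branges' theorem. Both numbers are attained, the second one by
spaces of order less than one. Parallel bounds are proved for invariant subspaces of
Volterra operators with imaginary part of finite rank, and hence for subproblems of the
abstract interpolation problem. We also obtain a uniqueness theorem in the inverse
spectral problem for $2d\times2d$ canonical systems with locally integrable positive
definite Hamiltonians.
\end{abstract}

\maketitle

\section{Introduction}

The abstract interpolation problem (AIP) of V.~Katsnelson, A.~Kheifets and
P.~Yuditskii~\cite{KKY} was carried over to $d\times d$ Nevanlinna functions by
V.~Derkach~\cite{D}. In the basic nondegenerate case its data are a Hilbert space $\cH$
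and bounded operators $T:\cH\to\cH$ and $C_1,C_2:\cH\to\dC^d$ such that
\begin{equation}\label{AIP}
T^*-T=C_2^*C_1-C_1^*C_2 .
\end{equation}
The solutions are described by a Kre\u{\i}n resolvent matrix, which is entire if $T$ is
quasinilpotent. Restriction of the data to an invariant subspace of $T$ gives a
\emph{subproblem} and a divisor of the resolvent matrix. A maximal chain of subproblems
leads to a canonical differential system \cite{P,GK}. Thus uniqueness in the inverse
problem for canonical systems is a question about the mutual position of these
subspaces, or of the corresponding Hilbert spaces of entire functions.

For $d=1$ the answer is the ordering theorem of L.~de~Branges \cite[Theorem~35]{dB}; see
also \cite{R}, and \cite{ABB,AB} for later scalar developments. For $d>1$ there is no
total ordering, as direct sums show. The dissipative case is covered by the theory of
M.S.~Brodski\u{\i} and G.E.~Kisilevski\u{\i} \cite{Br}, and D.Z.~Arov and H.~Dym
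\cite{AD08,AD12} describe divisors by pairs of inner functions under regularity
assumptions. To our knowledge, no counterpart of the ordering theorem for general vector
valued spaces has been found. The purpose of this paper is to give one, with exact
constants.

By a \emph{de Branges space} (without common zeros) we mean a Hilbert space $\cB$ of
entire $\dC^d$-valued functions such that:
\begin{enumerate}
\item[(B1)] for every $\omega\in\dC$ the mapping $f\mapsto f(\omega)$ is bounded and maps
$\cB$ onto $\dC^d$;
\item[(B2)] if $f\in\cB$, $\omega\notin\dR$ and $f(\omega)=0$, then
$\frac{\lambda-\bar\omega}{\lambda-\omega}f(\lambda)$ belongs to $\cB$ and has the same
norm as $f$.
\end{enumerate}
Its reproducing kernel $K(\lambda,\omega)$ satisfies $K(\omega,\omega)>0$. The space is
\emph{symmetric} if $f\mapsto f^\#$, where $f^\#(\lambda)=\overline{f(\bar\lambda)}$, maps
it isometrically onto itself. Let $\mu$ be a nonnegative $d\times d$ matrix measure on
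$\dR$, finite on compact sets. We write $\cB\sqsubset L^2(\mu)$ if
$\|f\|_\cB^2=\|f\|_\mu^2:=\int f^*\,d\mu\, f$ for all $f\in\cB$. For spaces
$\cB_1,\dots,\cB_n$ with kernels $K_1,\dots,K_n$, de Branges' bounded type assumption
reads as follows.
\begin{enumerate}
\item[(T)] For all $i,j$ and $f\in\cB_i$ the entries of $K_j(\lambda,0)^{-1}f(\lambda)$
are of bounded type in $\dC_+$ and in $\dC_-$.
\end{enumerate}
It holds automatically for spaces of Cartwright class functions. A family of $n\ge2$
spaces is \emph{irredundant} if none of them contains the intersection of the others.

\begin{main}\label{T1}
Let $\cB_1,\dots,\cB_n\sqsubset L^2(\mu)$ be an irredundant family of de Branges spaces of
$\dC^d$-valued functions which satisfies {\rm(T)}. Then:
\begin{enumerate}
\item[(i)] $n\le 2d$;
\item[(ii)] $n\le 2d-1$, if all the spaces are symmetric, or if all the functions in
{\rm(T)} have nonpositive mean type in both half-planes;
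\item[(iii)] $n\le 2d/(2-\rho)$, if the spaces consist of functions of order at most
$\rho<1$.
\end{enumerate}
\end{main}

For $d=1$ statement (ii) says that of two spaces one contains the other. The second
assumption in (ii) holds for spaces of Cartwright class functions of minimal type.

Paley--Wiener spaces show that (i) is exact. In the setting of (ii), direct sums of $d$
scalar chains give only $d$ irredundant spaces, and by (iii) the same number $d$ is the
exact bound for small orders. One might therefore expect the bound $d$ throughout. This
is false.

\begin{main}\label{T2}
Let $d\ge2$ and $1-\frac1{2d}<\rho<1$. There exist a $d\times d$ measure $\mu$ and an
irredundant family of $2d-1$ de Branges spaces $\cB_j\sqsubset L^2(\mu)$, each of which
contains all vector polynomials and consists of functions of order at most $\rho$.
\end{main}

By Theorem~\ref{T1}(iii) no such family exists for $\rho<1-\frac1{2d-1}$. The spaces in
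Theorem~\ref{T2} are not claimed to be symmetric. For symmetric spaces the best constant
lies between $d$ and $2d-1$, and we do not determine it.

The operator form of the result allows an imaginary part of any signature.

\begin{main}\label{T3}
Let $T$ be a quasinilpotent operator in a Hilbert space, with $\rank(T-T^*)=m<\infty$ and
$\ker T\cap\ker T^*=\{0\}$. Let $\cM_1,\dots,\cM_n$, $n\ge2$, be closed invariant
subspaces of $T$. Assume that they form an irredundant family, or that none of them lies
in the closed span of the others. Then:
\begin{enumerate}
\item[(i)] $n\le m$;
\item[(ii)] $n\le m-1$, if $(I-\lambda T)^{-1}$ is of minimal exponential type;
\item[(iii)] $n\le m/(2-\rho)$, if $(I-\lambda T)^{-1}$ is of order at most $\rho<1$.
\end{enumerate}
The bound {\rm(i)} is attained for every $m\ge2$, and {\rm(ii)} for every even $m\ge4$.
\end{main}

The method also gives a necessary and sufficient condition for two spaces to be ordered
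(Theorem~\ref{pair}) and an inverse spectral theorem (Theorem~\ref{inv}). By the latter, a
locally integrable $2d\times 2d$ Hamiltonian $H>0$ with $(JH)^2=I$ is determined by a
spectral measure, up to a constant triangular transformation.

The upper bounds start from de Branges' idea of attaching a scalar entire function to a
vector lying outside a space. He then uses a lemma on two entire functions which cannot
be large at the same point \cite[Lemma~8]{dB}; it rests on Carleman's method, cf.\
\cite{He}. We observe that for $n$ spaces these functions form a diagonal matrix which is
close to a matrix of rank $d$, and we count their tracts as in the
Denjoy--Carleman--Ahlfors theorem. The example in Theorem~\ref{T2} comes from a scalar
space on a system of $2d$ rays. That two scalar spaces may fail to be ordered when the
measure is not carried by a line was shown, by a different construction, in~\cite{ABB}.

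Section~2 contains the function theoretic lemma. Theorems~\ref{T1} and~\ref{T3} are proved
in Sections~3 and~4, and the extremal family is constructed in Section~5. Elementary
examples and canonical systems are treated in Section~6. The letter $C$ denotes various
constants.

\section{Entire functions which are not large simultaneously}

\subsection{Classical facts.}
A function is of bounded type in a half-plane if it is a quotient of two bounded
holomorphic functions. These functions form a field. It contains all holomorphic
functions whose imaginary part has constant sign, and hence all Cauchy transforms of
finite complex measures on $\dR$. We write $M(r,\psi)=\max_{|\lambda|=r}|\psi(\lambda)|$
and use the following facts.

\begin{enumerate}
\item[(F1)] (\cite{AH}, \cite[Lecture 15]{L}.) Let $F\not\equiv0$ be of bounded type in
$\dC_\pm$. There is a real number $\tau_\pm(F)$, the mean type, such that for each
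$\delta>0$
\[
r^{-1}\log|F(re^{\pm i\theta})|\to\tau_\pm(F)\sin\theta
\]
uniformly in $\delta\le\theta\le\pi-\delta$, as $r\to\infty$ outside a set of finite
logarithmic measure.

\item[(F2)] (M.G.~Kre\u{\i}n; \cite[Lecture 16]{L}.) The Cartwright class consists of the
entire functions of bounded type in both half-planes. Such a function
$\varphi\not\equiv0$ has exponential type $\max\{\tau_+,\tau_-\}$. If the type is zero,
then $\tau_+=\tau_-=0$ and $\log|\varphi|$ is majorized in $\dC_\pm$ by the Poisson
integral of its boundary values. This applies to all entire functions of order less than
one.

\item[(F3)] (Carleman--Tsuji; \cite[Theorem III.68]{T}.) Let $\psi$ be a nonconstant
entire function, and let $\theta(r)$ be the angular measure of the set
$\{|\lambda|=r,\ |\psi(\lambda)|>1\}$. Put $\theta^*(r)=\infty$ if this set is the whole
circle, and $\theta^*(r)=\theta(r)$ otherwise. Then for large $r_0$ and $r\to\infty$
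\[
\log\log M(r,\psi)\ge\pi\int_{r_0}^{r/2}\frac{dt}{t\,\theta^*(t)}-O(1).
\]

\item[(F4)] Let $h$ be entire and $|h(\lambda)|\le u(|\lambda|)\,|\IM\lambda|^{-c}$, where
$u$ is increasing and $c>0$. Then $|h(\lambda)|\le 2^cu(|\lambda|+1)$. Indeed, $\log|h|$
is subharmonic, and the mean of $\log|\IM\lambda|$ over a circle of radius $1$ is at least
$-\log2$.
\end{enumerate}

\subsection{Main lemma.}
A function $\varepsilon:\dC\setminus\dR\to[0,\infty)$ will be called \emph{negligible} if
$\varepsilon(\lambda)\le C|\lambda|/|\IM\lambda|$, and $\varepsilon(\lambda)\to0$ as
$\lambda\to\infty$ in every region $|\IM\lambda|\ge\delta|\lambda|$, $\delta>0$.

\begin{lemma}\label{key}
Let $\varphi_1,\dots,\varphi_n$, $n\ge1$, be nonzero functions of the Cartwright class,
and let $\varepsilon$ be negligible. Assume that
$|\varphi_j(\lambda)|>\varepsilon(\lambda)$ holds for at most $p$ indices $j$ at each
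$\lambda\in\dC_+$, and for at most $q$ indices at each $\lambda\in\dC_-$. Put $m=p+q$.
Then:
\begin{enumerate}
\item[(i)] $n\le m$;
\item[(ii)] $n\le m-1$, if $\tau_+(\varphi_j)=\tau_-(\varphi_j)$ for all $j$;
\item[(iii)] $n\le m/(2-\rho)$, if all $\varphi_j$ are of order at most $\rho<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_\pm$ be the set of those $j$ for which $\tau_\pm(\varphi_j)>0$ or $\varphi_j$ is a
polynomial. Let $I_0$ be the complement of $I_+\cup I_-$, and put
\[
k=|I_0|,\qquad m'=m-|I_+|-|I_-|.
\]
For $j\in I_0$ the function $\psi_j=(\varphi_j-\varphi_j(0))/\lambda$ is nonconstant and,
by (F2), of minimal type. Define $\theta_j$, $\theta_j^*$ for $\psi_j$ as in (F3). Then
\begin{equation}\label{tangent}
\frac{\pi}{\theta_j^*(r)}\ge 2-\frac{\theta_j(r)}{\pi}.
\end{equation}
For finite $\theta_j^*$ this is the inequality $x+1/x\ge2$. Otherwise both sides vanish.
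Note also that for large $|\lambda|$
\begin{equation}\label{big}
|\psi_j(\lambda)|>1\quad\Longrightarrow\quad|\varphi_j(\lambda)|>|\lambda|/2 .
\end{equation}

{\it Step 1.} Fix $\delta>0$. By (F1), for large $r$ outside a set of finite logarithmic
measure we have $|\varphi_j|>\varepsilon$ for all $j\in I_\pm$ on the arc
$\{re^{\pm i\theta}:\delta\le\theta\le\pi-\delta\}$. Hence $|I_+|\le p$, $|I_-|\le q$ and
$m'\ge0$. By \eqref{big}, at most $p-|I_+|$ of the numbers $|\psi_j|$, $j\in I_0$, exceed
$1$ at a point of the upper arc, and at most $q-|I_-|$ at a point of the lower arc. For
these $r$, therefore,
\[
\sum_{j\in I_0}\theta_j(r)\le\pi m'+4k\delta .
\]
Now (F3) and \eqref{tangent} give
\[
\sum_{j\in I_0}\log\log M(r,\psi_j)\ge(2k-m'-4k\delta/\pi)\log r-O(1).
\]
Let the orders of all $\varphi_j$ be at most $\rho\le1$; the value $\rho=1$ is always
allowed. Since $\delta$ is arbitrary,
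\begin{equation}\label{count}
(2-\rho)k\le m'.
\end{equation}
With $\rho=1$ this gives $n\le|I_+|+|I_-|+k\le m$.

{\it Step 2.} In the cases (ii) and (iii) we have $I_+=I_-=:I$, and \eqref{count} yields
\[
n=|I|+k\le\frac{m-\rho|I|}{2-\rho}.
\]
This proves (iii), and with $\rho=1$ it proves (ii) if $I\ne\emptyset$.

{\it Step 3.} It remains to exclude the case $I=\emptyset$, $n=m$. Outside a fixed
horizontal strip $\varepsilon(\lambda)<|\lambda|/2$. So \eqref{big} implies
$\sum_j\theta_j(r)\le\pi m+O(1/r)$ for all large $r$. By (F3) and \eqref{tangent},
\[
\sum_{j=1}^n\log\log M(r,\psi_j)\ge n\log r-O(1).
\]
This is impossible, because $\log M(r,\psi_j)=o(r)$ for every $j$.
\end{proof}

\begin{remark}\label{rank}
The counting assumption of Lemma~\ref{key} holds with $\varepsilon=\|N\|$ if
\[
\diag(\varphi_1(\lambda),\dots,\varphi_n(\lambda))=N(\lambda)+Z(\lambda),
\]
where $\rank Z\le p$ in $\dC_+$ and $\rank Z\le q$ in $\dC_-$. Indeed, suppose that
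$|\varphi_j(\lambda)|>\|N(\lambda)\|$ for more than $\rank Z(\lambda)$ indices. Then
$\ker Z(\lambda)$ contains a unit vector $c$ supported on these indices, and we get
$|N(\lambda)c|>\|N(\lambda)\|$.
\end{remark}

\section{Ordering theorem}

\subsection{Entire function associated with a vector outside a space.}
Let $\cB\sqsubset L^2(\mu)$ be a de Branges space with kernel $K$. Let $f\notin\cB$ be an
entire $\dC^d$-valued function with $\|f\|_\mu<\infty$. There is a unique $f_0\in\cB$
such that $(f-f_0,h)_\mu=0$ for all $h\in\cB$. The entire functions $f$ and $f_0$ are
different, so we can choose $x\in\dR$ and $u\in\dC^d$ with $u^*(f(x)-f_0(x))=1$. For
continuous $h:\dR\to\dC^d$ with $\|h\|_\mu<\infty$ put
\[
\Lambda h=u^*h(x)-(h,K(\cdot,x)u)_\mu,\qquad
N(\lambda)h=\Lambda\Bigl(\frac{t\,h(t)}{t-\lambda}\Bigr)\quad(\lambda\notin\dR).
\]
Then $\Lambda$ vanishes on $\cB$ and $\Lambda f=1$. The inequality
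$|t/(t-\lambda)|\le|\lambda|/|\IM\lambda|$ and dominated convergence show that
\begin{equation}\label{Nest}
|N(\lambda)h|\le\varepsilon(\lambda)\bigl(\|h\|_\mu+|h(x)|\bigr)
\end{equation}
with a negligible function $\varepsilon$ independent of $h$. Moreover, $N(\lambda)h$
equals $\Lambda h$ plus $\lambda$ times the Cauchy transform of a finite measure. So it is
of bounded type and of nonpositive mean type in $\dC_\pm$.

If $h\in\cB$ and $h(\lambda)=0$, then $th(t)/(t-\lambda)$ belongs to $\cB$ by (B2), and
$N(\lambda)h=0$. In view of (B1), there is a unique row $G(\lambda)\in\dC^{1\times d}$
such that
\begin{equation}\label{G}
N(\lambda)h=G(\lambda)h(\lambda)\qquad(h\in\cB).
\end{equation}
We associate with the pair $(\cB,f)$ the function
\begin{equation}\label{phi}
\varphi(\lambda)=N(\lambda)f-G(\lambda)f(\lambda).
\end{equation}

\begin{lemma}\label{assoc}
Let $K(\lambda,0)^{-1}f(\lambda)$ be of bounded type in $\dC_\pm$. Then $\varphi$ extends
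to a function of the Cartwright class, $\varphi(0)=1$, and
\begin{equation}\label{phiest}
|\varphi(\lambda)|\le C\varepsilon(\lambda)
\bigl(1+|K(\lambda,\lambda)^{-1/2}f(\lambda)|\bigr)\qquad(\lambda\notin\dR).
\end{equation}
Furthermore:
\begin{enumerate}
\item[(a)] if $K(\lambda,0)^{-1}f(\lambda)$ has nonpositive mean type in $\dC_\pm$, then
$\varphi$ is of minimal type;
\item[(b)] if $f$ and $K(\cdot,0)$ are of order at most $\rho$, then so is $\varphi$;
\item[(c)] if $\mu$ is real, $\cB$ is symmetric and $f=f^\#$, then $u$ can be chosen so
that $\varphi=\varphi^\#$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{G}, $\varphi(\lambda)=N(\lambda)(f-h)$ for every $h\in\cB$ with
$h(\lambda)=f(\lambda)$. Thus, whenever $K(\lambda,\omega)$ is invertible,
\begin{equation}\label{phi2}
\varphi(\lambda)=\Lambda\Bigl(t\,
\frac{f(t)-K(t,\omega)K(\lambda,\omega)^{-1}f(\lambda)}{t-\lambda}\Bigr).
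\end{equation}
Fix any $\omega\in\dC$ and let $\lambda$ vary in a small disc around $\omega$. The argument
of $\Lambda$ is then jointly holomorphic in $(t,\lambda)$, since the numerator vanishes at
$t=\lambda$. For large real $t$ it is a linear combination of $f(t)$ and the columns of
$K(t,\omega)$ with uniformly bounded coefficients. Hence the right side of \eqref{phi2} is
holomorphic in the disc, and $\varphi$ is entire. Taking $\lambda=\omega=0$ we get
$\varphi(0)=\Lambda f=1$.

The function $h=K(\cdot,\lambda)K(\lambda,\lambda)^{-1}f(\lambda)$ has norm
$|K(\lambda,\lambda)^{-1/2}f(\lambda)|$, and $|h(x)|\le C\|h\|$. So \eqref{phiest} follows
from \eqref{Nest}.

With $\omega=0$ formula \eqref{phi2} reads
\[
\varphi(\lambda)=N(\lambda)f-\bigl[N(\lambda)K(\cdot,0)\bigr]K(\lambda,0)^{-1}f(\lambda).
\]
Hence $\varphi$ is of bounded type in $\dC_\pm$, and (a) follows from (F2). In the case (b)
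the same formula, \eqref{Nest} and (F4) show that $\varphi(\lambda)\det K(\lambda,0)$ is of
order at most $\rho$. An entire quotient of two entire functions of order at most $\rho$
has order at most $\rho$, which proves (b). In the case (c) we have $f_0=f_0^\#$, so $u$
can be taken real. Since $K$ is real on $\dR\times\dR$, formula \eqref{phi2} with
$\omega=0$ gives $\varphi=\varphi^\#$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}.}
Since the family is irredundant, there are functions
\[
f_j\in\bigcap_{i\ne j}\cB_i,\qquad f_j\notin\cB_j\qquad(1\le j\le n).
\]
Let $N_j$, $G_j$, $\varphi_j$ be associated with $(\cB_j,f_j)$. By Lemma~\ref{assoc}, the
$\varphi_j$ are nonzero functions of the Cartwright class. For $i\ne j$ we have
$f_i\in\cB_j$. Therefore \eqref{G} and \eqref{phi} give
\[
\diag(\varphi_1(\lambda),\dots,\varphi_n(\lambda))
=\bigl[N_j(\lambda)f_i\bigr]_{j,i=1}^n-
\begin{bmatrix}G_1(\lambda)\\ \vdots\\ G_n(\lambda)\end{bmatrix}
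\begin{bmatrix}f_1(\lambda)&\cdots&f_n(\lambda)\end{bmatrix}.
\]
The first matrix on the right has negligible norm by \eqref{Nest}, and the second has rank
at most $d$. By Remark~\ref{rank}, Lemma~\ref{key} applies with $p=q=d$. This proves (i).
Together with Lemma~\ref{assoc}(a),(b) it also proves the second case of (ii), and (iii).

Now let the spaces be symmetric. Since $\|h\|_{\bar\mu}=\|h^\#\|_\mu$, we may replace $\mu$
by the real measure $(\mu+\bar\mu)/2$. Replacing $f_j$ by one of the functions
$f_j+f_j^\#$, $i(f_j-f_j^\#)$, we may assume that $f_j=f_j^\#$. By Lemma~\ref{assoc}(c),
$\tau_+(\varphi_j)=\tau_-(\varphi_j)$, and Lemma~\ref{key}(ii) gives $n\le2d-1$. \qed

\subsection{Pairs of spaces.}
The next theorem shows that two spaces are ordered as soon as their kernels are
comparable at each point, even if the direction of the inequality depends on the point.
For $d=1$ this condition always holds.

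\begin{theorem}\label{pair}
Let de Branges spaces $\cB_1,\cB_2\sqsubset L^2(\mu)$ satisfy {\rm(T)}.
\begin{enumerate}
\item[(i)] If $K_2(iy,iy)\le CK_1(iy,iy)$ for all real $y$ of large modulus, then
$\cB_2\subset\cB_1$.
\item[(ii)] Let one of the assumptions of Theorem~{\rm\ref{T1}(ii)} hold. Then one space
contains the other if and only if there is $C$ such that at every $\lambda\notin\dR$
\[
K_1(\lambda,\lambda)\le CK_2(\lambda,\lambda)\quad\text{or}\quad
K_2(\lambda,\lambda)\le CK_1(\lambda,\lambda).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $f_1\in\cB_2\setminus\cB_1$, and let $\varphi_1$ be associated with $(\cB_1,f_1)$. The
reproducing property gives $|K_2(\lambda,\lambda)^{-1/2}f_1(\lambda)|\le\|f_1\|$. By
\eqref{phiest}, $|\varphi_1|$ is bounded by a negligible function on the set where
$K_2(\lambda,\lambda)\le CK_1(\lambda,\lambda)$.

In the case (i) this gives $\varphi_1(iy)\to0$ as $y\to\pm\infty$. Then $\varphi_1$ is of
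minimal type by (F2), and it vanishes identically by the Phragm\'en--Lindel\"of
principle. This contradicts $\varphi_1(0)=1$.

In (ii) necessity is clear, with $C=1$. Conversely, if the spaces are not ordered, we have
$\varphi_1$, $\varphi_2$ as in the proof of Theorem~\ref{T1}(ii). By the first paragraph
they satisfy the assumptions of Lemma~\ref{key}(ii) with $p=q=1$, which is impossible.
\end{proof}

In particular, under the assumptions of (ii), spaces for which
$\|K(\lambda,\lambda)\|\,\|K(\lambda,\lambda)^{-1}\|$ is bounded are totally ordered.

\section{Subproblems of the abstract interpolation problem}

\subsection{Proof of the bounds in Theorem~\ref{T3}.}
{\it Step 1.} There are vectors $f_j$, $g_j$ such that
\begin{equation}\label{fg}
(f_j,g_j)=1,\qquad(T^kf_i,g_j)=0\quad(i\ne j,\ k\ge0).
\end{equation}
For an irredundant family take $f_j\in\bigcap_{i\ne j}\cM_i$ outside $\cM_j$, and
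$g_j\perp\cM_j$. In the other case take $f_j\in\cM_j$ outside the closed span of the
remaining subspaces, and $g_j$ orthogonal to this span. By \eqref{fg}, the matrix
$[((I-\lambda T)^{-1}f_i,g_j)]$ is diagonal. Its diagonal entries $\varphi_j$ are entire,
and $\varphi_j(0)=1$.

{\it Step 2.} Write $\IM T=Q_+-Q_-$, where $Q_\pm\ge0$, $\rank Q_-=p$, $\rank Q_+=q$ and
$p+q=m$. Put
\[
S=\RE T+i(Q_++Q_-)=T+2iQ_-,\qquad S^*=T-2iQ_+ .
\]
Since $\IM S\ge0$, the operator $R(\lambda)=(I-\lambda S)^{-1}$ exists for
$\lambda\in\dC_+$, and $\|R(\lambda)\|\le|\lambda|/\IM\lambda$. If $Sh=0$ or $S^*h=0$, then
$Q_\pm h=0$ and $Th=T^*h=0$, so that $h=0$. Thus $S$ and $S^*$ have dense ranges. The
identity $R(\lambda)S=\lambda^{-1}(R(\lambda)-I)$ now shows that $R(\lambda)\to0$ strongly
as $\lambda\to\infty$, $\IM\lambda\ge\delta|\lambda|$.

Factor $T-S=XY$ through $\dC^p$. Then
\begin{equation}\label{wood}
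(I-\lambda T)^{-1}=R(\lambda)+\lambda R(\lambda)X
\bigl(I_p-\lambda YR(\lambda)X\bigr)^{-1}YR(\lambda).
\end{equation}
The imaginary part of $\lambda(R(\lambda)h,h)=((\lambda^{-1}-S)^{-1}h,h)$ has constant
sign. By polarization all the functions $(R(\lambda)h,g)$ are of bounded type in $\dC_+$,
and by \eqref{wood} so are the $\varphi_j$. The last term in \eqref{wood} has rank at most
$p$. The same arguments apply in $\dC_-$ with $S^*$, $q$ in place of $S$, $p$. Hence
Remark~\ref{rank} applies with $N=[(R(\lambda)f_i,g_j)]$, whose norm is negligible, and
Lemma~\ref{key} gives (i)--(iii). \qed

\subsection{Consequence for the AIP.}
By \eqref{AIP}, $\rank(T-T^*)\le2d$. Passing to a minimal spanning subfamily, we obtain the
following statement.

\begin{corollary}\label{corAIP}
Let the operator $T$ in \eqref{AIP} be quasinilpotent, and let $\ker T\cap\ker T^*=\{0\}$.
If $\cH$ is the closed span of the spaces of finitely many subproblems, then it is the
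closed span of at most $2d$ of them. If $(I-\lambda T)^{-1}$ is of minimal exponential
type, then $2d-1$ of them suffice.
\end{corollary}

\section{Extremal family of minimal type}

Here we prove Theorem~\ref{T2} and the exactness of Theorem~\ref{T3}(ii). We first work
with scalar functions of a variable $w$, where $\lambda=w^d$. The real axis corresponds
to the $2d$ rays $L_k=e^{i\pi k/d}[0,\infty)$, $L_{2d}=L_0$. To each ray except $L_0$ we
attach an entire function which is bounded on all the other rays, and a functional which
detects this function only.

\subsection{Functions and functionals on a system of rays.}
Fix $d\ge2$ and $1-\frac1{2d}<\rho<1$. Put
\[
\sigma=\rho d>1,\qquad\kappa=-\cos\pi\rho,\qquad\gamma=\frac{\kappa}{\sin\pi\rho},
\qquad a_k=\sin\frac{\pi k}{2d}\quad(0\le k\le2d).
\]
The assumption on $\rho$ means that $\kappa>\cos\frac\pi{2d}$. Hence
$\eta:=\frac12a_1(\kappa-\cos\frac\pi{2d})>0$. In what follows $1\le i,j\le2d-1$. Define
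$\beta_j$ by $2\beta_j\sin\pi\rho=a_{j+1}-a_{j-1}$. Since
$a_{j-1}+a_{j+1}=2a_j\cos\frac\pi{2d}$ and $a_j\ge a_1$, we have
\begin{equation}\label{numbers}
-\kappa(a_j-\eta)\mp\beta_j\sin\pi\rho
=-a_{j\pm1}+\kappa\eta-\Bigl(\kappa-\cos\frac\pi{2d}\Bigr)a_j\le-a_{j\pm1}-\eta .
\end{equation}
Let $D_j$ be the closed sector with bisector $L_j$ and sides $L_{j\pm1}$. In $D_j$ we use
the variable $\zeta=(e^{-i\pi j/d}w)^\sigma$, $|\arg\zeta|\le\pi\rho$. Put
\[
b_j(w)=a_j(\RE\zeta+\gamma|\IM\zeta|)\quad(w\in D_j),\qquad b_j(w)=0\quad(w\notin D_j).
\]
Between any two consecutive rays $b_j$ is a real linear function of $w^\sigma$. It equals
$a_j|w|^\sigma$ on $L_j$, vanishes on the other rays, and is nonnegative. We shall use a
consequence of the triangle inequality:
\begin{enumerate}
\item[(P)] if a real linear function of $\zeta$ is at most $-\eta|\zeta|$ on both sides of
an angle of opening less than $\pi$, then this holds in the whole angle.
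\end{enumerate}

\begin{lemma}\label{F}
There is an entire function $F_j$ which is bounded outside $D_j$ and satisfies
\[
F_j(w)=e^{a_j\zeta}\cos(\gamma a_j\zeta)+O(1)\qquad(w\in D_j).
\]
In particular, $|F_j|\le Ce^{b_j}$ in $\dC$.
\end{lemma}

\begin{proof}
Let $E(z)=\sigma^{-1}\sum_{k\ge0}z^k/\Gamma(1+k/\sigma)$. By the asymptotics of the
Mittag-Leffler function \cite[\S18.1]{E}, $E(z)-\exp z^\sigma$ is bounded for
$|\arg z|\le\frac\pi{2\sigma}$, and $E$ is bounded in the rest of the plane. Let
$c=a_j(1\pm i\gamma)$, so that $\arg c=\pm(\pi\rho-\frac\pi2)$, and let
$z=c^{1/\sigma}e^{-i\pi j/d}w$. Since $\frac12<\rho<1$, the sector
$|\arg z|\le\frac\pi{2\sigma}$ lies in $D_j$, and $|e^{c\zeta}|\le1$ in the rest of $D_j$.
Hence $E(z)=e^{c\zeta}+O(1)$ in $D_j$, and $E(z)=O(1)$ outside. Let $F_j$ be the mean of
the two functions so obtained.
\end{proof}

For $l\ge1$ let $F_{j,l}=(F_j-P_{j,l})/w^l$, where $P_{j,l}$ is the Taylor polynomial of
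$F_j$ at $0$ of degree $l-1$. These functions also satisfy $|F_{j,l}|\le C_le^{b_j}$.

\begin{lemma}\label{star}
There are a positive measure $\nu$ on $\bigcup_kL_k$ and bounded linear functionals
$\Lambda_j$ on $L^2(\nu)$ such that:
\begin{enumerate}
\item[(i)] all polynomials and all $F_{i,l}$ belong to $L^2(\nu)$;
\item[(ii)] $\Lambda_j$ vanishes on polynomials and on $F_{i,l}$ for $i\ne j$, $l\ge1$;
\item[(iii)] $\Lambda_jF_{j,1}=1/\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\it Step 1.} Consider in $D_j$ the meromorphic function
\[
G_j(w)=\frac{e^{(-\eta+i\beta_j)\zeta}}{\cos(\gamma a_j\zeta)}.
\]
Its poles are simple. They are the points $w_{jk}\in L_j$ at which
$\gamma a_j\zeta=\pi(k+\frac12)$, $k\ge0$. As $\sigma>1$,
\begin{equation}\label{res}
|\Res_{w_{jk}}G_j|\le C\exp(-\eta|w_{jk}|^\sigma).
\end{equation}
Let $\Gamma_{jk}$, $k\ge1$, be the arc $\{w\in D_j:\gamma a_j|\zeta|=\pi k\}$, oriented
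counterclockwise. We claim that on $\partial D_j$ and on all these arcs
\begin{equation}\label{Gest}
|G_j(w)|\le C\exp\Bigl(-\sum_{i\ne j}b_i(w)-\eta|w|^\sigma\Bigr).
\end{equation}
On these curves $\gamma a_j\zeta$ stays at a positive distance from the zeros of the
cosine. Hence $|G_j|\le Ce^{\ell}$ there, where
\[
\ell=\RE\bigl((-\eta+i\beta_j)\zeta\bigr)-\gamma a_j|\IM\zeta|.
\]
On $L_j$ we have $\ell=-\eta|\zeta|$. On $L_{j\pm1}$ we have
$\zeta=|\zeta|(-\kappa\pm i\sin\pi\rho)$, and $\ell\le-(a_{j\pm1}+\eta)|\zeta|$ by
\eqref{numbers}. Thus $\ell+\sum_{i\ne j}b_i\le-\eta|\zeta|$ on these three rays. Applying
(P) in each half of $D_j$, we obtain \eqref{Gest}.

{\it Step 2.} Let $\nu$ have the density $\exp(-(2a_k+\eta)|w|^\sigma)$ with respect to
length on $L_k$, and in addition the masses $\exp(-\eta|w_{jk}|^\sigma)$ at all the points
$w_{jk}$. On $L_k$ we have $|F_{i,l}|\le C_l\exp(a_k|w|^\sigma)$. Moreover, $F_i$, and hence
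$F_{i,l}$, is bounded on the set of all $w_{jk}$. For $i\ne j$ this holds because $b_i=0$ on
$L_j$, and for $i=j$ because the cosine in Lemma~\ref{F} vanishes at $w_{jk}$. This proves
(i). Put
\[
\Lambda_jh=\sum_{k\ge0}h(w_{jk})\Res_{w_{jk}}G_j
-\frac1{2\pi i}\int_{\partial D_j}G_jh\,dw ,
\]
with $\partial D_j$ positively oriented. By \eqref{res}, \eqref{Gest} and the Schwarz
inequality, $\Lambda_j$ is bounded on $L^2(\nu)$. For entire $h\in L^2(\nu)$ the residue
theorem gives
\begin{equation}\label{arcs}
\Lambda_jh=\lim_{k\to\infty}\frac1{2\pi i}\int_{\Gamma_{jk}}G_jh\,dw .
\end{equation}
Together with \eqref{Gest} this proves (ii).

{\it Step 3.} Let $c=a_j-\eta+i\beta_j$. By Lemma~\ref{F},
$G_jF_{j,1}=e^{c\zeta}/w+O(|G_j|)$ on the arcs. So \eqref{arcs} and \eqref{Gest} give
\[
\Lambda_jF_{j,1}=\frac1\sigma\lim_{k\to\infty}\frac1{2\pi i}
\int_{|\zeta|=\pi k/(\gamma a_j),\ |\arg\zeta|\le\pi\rho}e^{c\zeta}\,\frac{d\zeta}\zeta .
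\]
By \eqref{numbers}, $\RE(c\zeta)\le-\eta|\zeta|$ for $\arg\zeta=\pm\pi\rho$. By (P) this
remains true in the complementary angle, whose opening is $2\pi(1-\rho)<\pi$. We may
therefore integrate over the whole circle without changing the limit, and (iii) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T2}.}
{\it Step 1. Passage to vector functions.} Let $v(w)=[1\ w\ \cdots\ w^{d-1}]$. Grouping
Taylor coefficients modulo $d$, we see that $\hat f(w)=v(w)f(w^d)$ defines a bijection
$f\mapsto\hat f$ from entire $\dC^d$-valued functions onto scalar entire functions. The
components of $f$ are recovered by
\[
f^{(k)}(w^d)=\frac1d\sum_{\omega^d=1}(\omega w)^{-k}\hat f(\omega w)\qquad(0\le k<d).
\]
Define $f_j$ by $\hat f_j=F_{j,1}$. Then $|f_j(\lambda)|\le C\exp(A|\lambda|^\rho)$ for some
$A>0$. Put
\[
(R_\omega f)(\lambda)=\frac{f(\lambda)-f(\omega)}{\lambda-\omega},\qquad T=R_0 .
\]
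The function $T^kf_j$ corresponds to $F_{j,1+dk}$. Define a matrix measure on $\dR$ by
\[
\mu(\Delta)=\int_{\{w:\,w^d\in\Delta\}}v(w)^*v(w)\,d\nu(w)
+I_d\int_\Delta e^{-3A|t|^\rho}dt .
\]
All its moments are finite, $\|f_j\|_\mu<\infty$, and
$\|\hat f\|_{L^2(\nu)}\le\|f\|_\mu$.

{\it Step 2. The ambient space.} Let $\cH$ consist of all entire $\dC^d$-valued functions of
order at most $\rho$ with $\|f\|_\mu<\infty$. Let $h$ be a component of $f\in\cH$, and let
$P_\lambda$ denote the Poisson integral at $\lambda\notin\dR$. By (F2) and Jensen's
inequality,
\[
|h(\lambda)|^2\le\exp\bigl(3AP_\lambda[|t|^\rho]\bigr)\,
P_\lambda\bigl[|h|^2e^{-3A|t|^\rho}\bigr]
\le\frac{e^{C|\lambda|^\rho}}{\pi|\IM\lambda|}\,\|f\|_\mu^2 .
\]
In view of (F4),
\begin{equation}\label{eval}
|f(\lambda)|\le Ce^{C|\lambda|^\rho}\|f\|_\mu\qquad(f\in\cH,\ \lambda\in\dC).
\end{equation}
By \eqref{eval} and Fatou's lemma, $\cH$ is a Hilbert space with bounded evaluations. We
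estimate $R_\omega f$ directly for $|t-\omega|\ge1$, and by the maximum principle for
$|t-\omega|<1$. Since $\mu$ is finite, \eqref{eval} shows that $R_\omega$ acts in $\cH$ and
$\|R_\omega\|\le Ce^{C|\omega|^\rho}$. Finally, $(I-\omega T)^{-1}=I+\omega R_\omega$. Thus
$T$ is quasinilpotent, and $(I-\omega T)^{-1}$ is of order at most $\rho$.

{\it Step 3. The spaces.} Put
\[
\cB_j=\bigl\{f\in\cH:\ \Lambda_j\bigl(\widehat{T^kf}\,\bigr)=0
\text{ for all }k\ge0\bigr\}\qquad(1\le j\le2d-1).
\]
This is a closed $T$-invariant subspace of $\cH$. By Lemma~\ref{star}(ii) it contains all
vector polynomials, so (B1) holds. It is invariant under
$R_\omega=\sum_{k\ge0}\omega^kT^{k+1}$ and carries the norm of $L^2(\mu)$, so (B2) holds.
By Lemma~\ref{star}(ii),(iii), $f_i\in\cB_j$ if and only if $i\ne j$. Hence the family is
irredundant. \qed

\begin{remark}
Put $C_1f=\int d\mu\,Tf$ and $C_2f=-f(0)$ for $f\in\cH$, as is done for the moment problem
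in~\cite{D}. The identity $f(t)=f(0)+t(Tf)(t)$ gives \eqref{AIP}, so
$\rank(T-T^*)\le2d$. A vector in $\ker T$ is a constant and lies in the range of $T$.
Hence $\ker T\cap\ker T^*=\{0\}$. The $\cB_j$ form an irredundant family of $2d-1$
invariant subspaces, so the rank equals $2d$ by Theorem~\ref{T3}(ii), and that bound is
attained. The closed spans of $\{T^kf_j\}_{k\ge0}$ attain it in the version for spans.
\end{remark}

\section{Examples}

\subsection{Paley--Wiener spaces and polynomials.}
Let $\mu$ be the Lebesgue measure times $I_d$. For $1\le k\le d$ let $\cB_k^\pm$ consist of
the Fourier transforms of those $g\in L^2([-2,2],\dC^d)$ whose $k$-th component vanishes on
$\pm[1,2]$. These $2d$ spaces form an irredundant family, so Theorem~\ref{T1}(i) is exact.
Similarly, the bound in Theorem~\ref{T3}(i) is attained by the orthogonal sum of $m$
copies of the operator $i\int_0^x$ in $L^2(0,1)$.

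Next, let $\mu$ be a Gaussian measure times $I_d$. Let $\cB_k$ consist of the vector
polynomials of degree at most one whose $k$-th component is constant. These $d$ symmetric
spaces form an irredundant family. So for $d\ge2$ and $\rho<2/(d+1)$ the bound $n\le d$
given by Theorem~\ref{T1}(iii) is exact.

\subsection{Inverse spectral problem for canonical systems.}
Let $H(t)$ be a $2d\times2d$ matrix function, locally integrable on $[0,l)$ and positive
definite a.e. Let the $d\times2d$ matrix $Y=[Y_1\ Y_2]$ solve
\[
\partial_tY(t,\lambda)=i\lambda Y(t,\lambda)H(t)J,\qquad Y(0,\lambda)=[0\ \ I_d],\qquad
J=\begin{bmatrix}0&-iI_d\\ iI_d&0\end{bmatrix}.
\]
For $0<t<l$ the kernel
\begin{equation}\label{Kt}
K_t(\lambda,\omega)=\int_0^tY(s,\lambda)H(s)Y(s,\omega)^*ds
=\frac{Y(t,\lambda)JY(t,\omega)^*}{i(\lambda-\bar\omega)}
\end{equation}
satisfies $K_t(\omega,\omega)>0$. It is the reproducing kernel of a de Branges space
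$\cB_t$ of Cartwright class functions \cite{AD08,AD12}. A measure $\mu$ is a
\emph{spectral measure} of $H$ if $\cB_t\sqsubset L^2(\mu)$ for all $t$. The kernels do not
change if $H$ is replaced by $UHU^*$ with a constant matrix
\begin{equation}\label{U}
U=\begin{bmatrix}I_d&\Sigma\\0&I_d\end{bmatrix},\qquad\Sigma=\Sigma^*.
\end{equation}

For $d>1$ a spectral measure has to be supplemented by information on the exponential
growth of the spaces in the different directions of $\dC^d$. In \cite{AD12} this role is
played by a chain of pairs of inner functions, and uniqueness is proved for systems which
are regular in Arov's sense. For Dirac systems see \cite{S}. The next theorem needs
neither regularity nor smoothness. Its first step follows the scalar argument by
exponential type, cf.\ \cite{DM}.

\begin{theorem}\label{inv}
Let $H$ and $\wt H$ be as above and have a common spectral measure. Assume that for all
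$t\in(0,l)$, all $\delta>0$ and all real $y$ with $|y|\ge y_0(t,\delta)$
\begin{equation}\label{growth}
e^{-\delta|y|}K_t(iy,iy)\le\wt K_t(iy,iy)\le e^{\delta|y|}K_t(iy,iy).
\end{equation}
Then $H=U\wt HU^*$ a.e., where $U$ is a constant matrix of the form \eqref{U}. Condition
\eqref{growth} holds automatically if $(JH)^2=(J\wt H)^2=I$ a.e.
\end{theorem}

\begin{proof}
{\it Step 1. The kernels coincide.} Put $a=\|H^{-1/2}JH^{-1/2}\|^{-1}$. Then
$0<a\le\|H\|$ and $H\ge\pm aJ$. By \eqref{Kt},
$\partial_tK_t(iy,iy)\ge2|y|a(t)K_t(iy,iy)$, whence
\begin{equation}\label{expand}
K_t(iy,iy)\ge\exp\Bigl(2|y|\int_s^ta\Bigr)K_s(iy,iy)\qquad(s<t).
\end{equation}
With \eqref{growth} this gives $\wt K_s(iy,iy)\le K_t(iy,iy)$ for large $|y|$. By
Theorem~\ref{pair}(i), $\wt\cB_s\subset\cB_t$. The inclusion is isometric, so
$\wt K_s(\lambda,\lambda)\le K_t(\lambda,\lambda)$ for all $\lambda$. Letting $s\to t$ and
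interchanging the systems, we get $\wt K_t=K_t$.

{\it Step 2. Recovery of $H$.} By \eqref{Kt}, $Y_1(t,\lambda)=-\lambda K_t(\lambda,0)$.
Hence $\wt Y_1=Y_1$ and $\det Y_1(t,\cdot)\not\equiv0$. Since $Y(t,0)=[0\ I_d]$, it also
follows that
\begin{equation}\label{indep}
c\in\dC^{2d},\quad Y(t,\cdot)c\equiv0\quad\Longrightarrow\quad c=0 .
\end{equation}
The equality of the kernels now says that $Z=Y_1^{-1}(\wt Y_2-Y_2)$ satisfies
$Z(t,\lambda)=Z(t,\omega)^*$ for all $\lambda,\omega$ where it is defined. Thus
$\wt Y=YU(t)$, where $U(t)$ has the form \eqref{U}, is locally absolutely continuous on
$(0,l)$, and satisfies $U^*JU=J$. Differentiating $\wt K_t=K_t$ and using \eqref{indep}, we
get $H=U\wt HU^*$ a.e. Therefore
\[
\partial_t\wt Y=i\lambda YU\wt HJ=i\lambda YHJU=(\partial_tY)U .
\]
So $YU'=0$, and $U$ is constant by \eqref{indep}.

{\it Step 3. The case $(JH)^2=I$.} It suffices to show that all eigenvalues of
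$K_t(iy,iy)$ are of the form $\exp(2t|y|+o(|y|))$. From $JHJ=H^{-1}$ we get
$H^{1/2}JH^{1/2}=J$, so $a=1$. By Gronwall's inequality,
$K_s(iy,iy)\ge c_s\exp(-2|y|\int_0^s\|H\|)I_d$ with $c_s>0$. As $s$ can be arbitrarily small,
\eqref{expand} gives the lower bound.

For the upper bound let $s_0$ be a Lebesgue point of $H$, and put $V=H(s_0)^{1/2}$. Then
\[
\partial_s(YV)=i\lambda\,(YV)\,V^{-1}H(s)V^{-1}J,
\]
and the mean of $\|V^{-1}HV^{-1}\|$ over short intervals around $s_0$ is less than
$1+\delta$. By Vitali's covering theorem, finitely many disjoint intervals of this kind
cover $[0,t]$ up to a set on which $\int\|H\|<\delta$. Apply Gronwall's inequality to $YV$
on each of these intervals, and to $Y$ between them. This gives
\[
\|Y(s,iy)\|\le C_\delta\exp\bigl(((1+\delta)t+\delta)|y|\bigr)\qquad(s\le t).
\]
Since $\delta>0$ is arbitrary, the upper bound follows from \eqref{Kt}.
\end{proof}

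\end{document}
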